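\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\widetilde{\mathbb{T}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\bB}{\overline{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title{Calabi-Yau criteria for Hochschild extensions\\ and deformed Calabi-Yau completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

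\begin{document}
\maketitle

\begin{abstract}
Han, Liu and Wang proved that exact Hochschild extensions of finite dimensional complete typical dg algebras are symmetric and Koszul dual to deformed Calabi-Yau completions. We treat arbitrary Hochschild classes of arbitrary proper or smooth dg algebras. Every deformed Calabi-Yau completion is twisted Calabi-Yau, with Nakayama automorphism given by the Connes operator, and its perfectly valued modules form a Hochschild extension. We give necessary and sufficient conditions for a Hochschild extension to be $n$-symmetric and to be right $n$-Calabi-Yau. They are valid for all proper dg algebras with cohomology in degrees $[-\ell,0]$ precisely when $n\le-2\ell$ or $n\ge2$. As an application, over every field there is a smooth dg algebra which is Calabi-Yau in Ginzburg's sense but has no Calabi-Yau structure in negative cyclic homology.
\end{abstract}

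\tableofcontents

\section{Introduction}

We work over a field $k$ of any characteristic, and $n$ is any integer.

A Hochschild extension of a finite dimensional algebra $A$ by its dual bimodule $A^\vee$ need not be symmetric. Sufficient conditions were found by Ohnuki, Takeda and Yamagata \cite{OTY} and by Itagaki \cite{Ita}. Han \cite{Han} then showed that the extension is symmetric if and only if its class, multiplied by a suitable central unit, lifts to cyclic cohomology.

Keller \cite{Kel11} attached a deformed Calabi-Yau completion $\Pi_n(R,\xi)$ to a smooth dg algebra $R$ and a class $\xi\in HH_{n-2}(R)$. Yeung \cite{Yeu} observed that it is not always Calabi-Yau. He proved that it is so when $R$ is finitely cellular and $\xi$ lifts to negative cyclic homology; see also \cite{Kel18,BCS}.

Koszul duality exchanges symmetric and Calabi-Yau algebras \cite{Van,HLW18,HR,BCL}, and Han, Liu and Wang \cite{HLW} showed that it relates the two constructions. They take a finite dimensional complete typical dg algebra $A$ with $A_{2-n}=0$ and an exact class $\alpha\in HH_{2-n}(A)^\vee$. They prove that the Hochschild extension $\T_n(A,\alpha)$ of $A$ by $A^\vee[-n]$ is $n$-symmetric, and that its Koszul dual is a deformed Calabi-Yau completion of the Koszul dual of $A$.

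In this paper we drop exactness, and assume only that $A$ has degreewise finite dimensional cohomology, or that $R$ is smooth. Firstly, we compute the dual bimodule of every Hochschild extension. It is the diagonal bimodule twisted by the Connes differential $B^\vee\alpha$ (Theorem \ref{T-dual}). Secondly, we consider the conditions
\begin{itemize}
\item[(S)] $B^\vee(c\alpha)\in HH^{-1}(A)\,\alpha$ for some unit $c\in HH^0(A)$;
\item[(C)] $c\alpha$ is exact for some unit $c\in HH^0(A)$.
\end{itemize}
Condition (S) always makes the extension symmetric, and (C) always makes it right Calabi-Yau. They are equivalent to the existence of such structures compatible with the ideal $A^\vee[-n]$ (Theorem \ref{T-pol}). One would like them to be necessary with no compatibility requirement. For cohomology in degrees $[-\ell,0]$ we prove this if $n\le-2\ell$ or $n\ge2$, and disprove it for every other pair $(\ell,n)$ (Theorem \ref{T-range}). Han's theorem is the case $\ell=n=0$. We do not determine the corresponding range for algebras with cohomology in positive degrees.

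Thirdly, we establish the Koszul duality for every smooth $R$, every $\xi$ and all modules at once (Theorem \ref{T-Koszul}). Writing $\pvd$ for the dg category of modules with finite dimensional total cohomology, the picture is
$$\xymatrixcolsep{4.5pc}\xymatrix{
R \ar@{.>}[rr]^-{\text{deformed CY completion}} \ar@{.>}[d] && \Pi_n(R,\xi) \ar@{.>}[d]\\
\pvd R \ar@{.>}[r]^-{\text{extension}} & \TT_n(\pvd R,\xi^\dag) & \pvd\Pi_n(R,\xi). \ar[l]_-{\simeq}}$$
Fourthly, every $\Pi_n(R,\xi)$ is twisted $n$-Calabi-Yau, and its Nakayama automorphism is the translation by $B\xi$ (Theorem \ref{T-Nak}). This weakens Yeung's sufficient condition. In the Koszul dual of the range $n\le-2\ell$ we get necessary and sufficient conditions (Theorem \ref{T-smooth}). Finally, (S) and (C) agree for ordinary algebras when $n=0$, but not when $n=-1$. Hence there are symmetric dg algebras which are not right Calabi-Yau (Theorem \ref{T-ex}), and Calabi-Yau dg algebras which are not almost exact (Corollary \ref{C-ex}). We know of no earlier examples of either kind.

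Gradings are cohomological, so that $HH_i$ sits in degree $-i$. We put $\ot=\ot_k$ and $(-)^\vee=\Hom_k(-,k)$, and use the Koszul sign rule. The letter $A$ may denote a small dg category. In that case words consist of composable morphisms, and a $0$-ary cochain with values in $M$ is a family of elements of the $M(X,X)$.

\section{Preliminaries}

This section collects conventions and known facts. Our general reference is \cite{Lod}.

\subsection{Hochschild and cyclic homology}

\noindent{\bf Hochschild complexes.}
For a dg $A$-bimodule $N$, let $C(A,N)=N\ot T(s\bar A)$ be the normalized Hochschild complex, where $\bar A=A/k1$. Its differential $b$ is the sum of the tensor product differential, with $d(sa)=-s\,da$, and of
\begin{align*}
x[a_1|\cdots|a_r]\mapsto{}&(-1)^{\epsilon_0}xa_1[a_2|\cdots|a_r]+\sum_{i=1}^{r-1}(-1)^{\epsilon_i}x[\cdots|a_ia_{i+1}|\cdots]\\
&-(-1)^{\epsilon_{r-1}(|a_r|-1)}a_rx[a_1|\cdots|a_{r-1}],
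\end{align*}
where $\epsilon_i=|x|+\sum_{j\le i}(|a_j|-1)$. Thus $C(A,N)=N\ot_{A^e}P_A$ for the bar resolution $P_A$. The Connes operator $B$ on $C(A)=C(A,A)$ sends $a_0[a_1|\cdots|a_r]$ to the sum of $1[a_0|\cdots|a_r]$ and its other cyclic rotations, with Koszul signs. Every mixed complex has a Connes sequence
$$\cdots\to HH_i\xrightarrow{I}HC_i\xrightarrow{S}HC_{i-2}\xrightarrow{\bB}HH_{i-1}\to\cdots,\qquad \bB I=B.$$
As in \cite{HLW}, a class $\alpha\in HH_i(A)^\vee$ is {\it exact} if it factors through $I$, that is, if $\alpha\bB=0$. A class in $HH_i(A)$ is {\it almost exact} if it lifts to negative cyclic homology. We write $B^\vee\alpha=\alpha\circ B$.

\bigskip

\noindent{\bf Contractions.}
A Hochschild cochain $\varphi$ acts on chains by
$$i_\varphi(x[a_1|\cdots|a_r])=\sum_j\pm\, x\,\varphi(a_1,\dots,a_j)[a_{j+1}|\cdots|a_r].$$
This gives maps $i_\alpha:HH_*(A)\to HH_*(A,N)$ for $\alpha\in HH^*(A,N)$, and operators $i_c$ on $HH_*(A,N)$ for $c\in HH^*(A)$. Up to sign they are $\alpha\ot\id$ and $\id\ot c$ on $-\ot^L_{A^e}A$, so they commute up to sign. We write $c\xi=i_c\xi$ for $\xi\in HH_*(A)$ and $c\alpha=\alpha\circ i_c$ for $\alpha\in HH_*(A)^\vee$. In identities on homology, a sign $\pm$ depends only on degrees. An element $c\in HH^0(A)$ is a unit if and only if its image $\bar c$ in $H^0A$ is invertible.

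\bigskip

\noindent{\bf Dual bimodules.}
Evaluation at $1$ is a closed linear form $\ev$ on $A^\vee[-n]$, supported in degree $n$, which vanishes on graded commutators. The map $m\mapsto\ev(m\,\cdot\,)$ identifies $(A^\vee[-n])^i$ with $(A^{n-i})^\vee$. Extend $\ev$ by zero to chains of positive length. It induces isomorphisms
\begin{equation}\label{E-adj}
\Hom_{\D(A^e)}(N,A^\vee[-n])\cong HH_{-n}(A,N)^\vee .
\end{equation}
In particular, we identify $HH^2(A,A^\vee[-n])$ with $HH_{2-n}(A)^\vee$ by $\alpha\mapsto\ev i_\alpha$.

Call $A$ {\it locally proper} if each $H^iA(X,Y)$ is finite dimensional. Then $A\to A^{\vee\vee}$ is a quasi-isomorphism, so that
\begin{equation}\label{E-c}
HH^j(A)\cong HH_{j-n}(A,A^\vee[-n])^\vee,\qquad c\mapsto\ev i_c .
\end{equation}

\subsection{Calabi-Yau conditions}

\noindent{\bf Symmetric dg algebras.}
A locally proper $A$ is {\it $n$-symmetric} if $A\cong A^\vee[-n]$ in $\D(A^e)$. By \eqref{E-adj}, such an isomorphism is a form $\phi\in HH_{-n}(A)^\vee$ for which the pairing $\phi(xy)$ on $H^*A$ is perfect. We call $\phi$ an {\it $n$-symmetric structure}. A {\it right $n$-Calabi-Yau structure} is a form $\phi\in HC_{-n}(A)^\vee$ such that $\phi I$ is an $n$-symmetric structure \cite{BD}.

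\bigskip

\noindent{\bf Calabi-Yau dg algebras.}
Let $R$ be a smooth dg algebra, and $\Theta$ a cofibrant model of $R^!=\RHom_{R^e}(R,R^e)$. There is a {\it Casimir class} $\lambda\in HH_0(R,\Theta)$ such that
\begin{equation}\label{E-Cas}
H^{-j}\Hom_{R^e}(\Theta,L)\cong HH_j(R,L),\qquad g\mapsto g_*\lambda,
\end{equation}
for every bimodule $L$. One calls $R$ {\it $n$-Calabi-Yau} if $R^![n]\cong R$ in $\D(R^e)$ \cite{Gin}. It is {\it almost exact $n$-Calabi-Yau} if the class in $HH_n(R)$ of some such isomorphism is almost exact. This means that $R$ has a left Calabi-Yau structure in the sense of \cite{BD}.

\bigskip

\noindent{\bf Completions.}
Put $\theta=\Theta[n-1]$, and regard $\lambda$ also as a class in $HH_{n-1}(R,\theta)$. By \eqref{E-Cas}, a class $\xi\in HH_{n-2}(R)$ equals $\kappa_*\lambda$ for a closed bimodule map $\kappa:\theta\to R$ of degree $1$. The {\it deformed Calabi-Yau completion} $\Pi_n(R,\xi)$ is the tensor algebra $T_R\theta$, with the differential which extends that of $R$ and sends $v\in\theta$ to $dv+\kappa v$. For $\kappa=0$ it is denoted by $\Pi_n(R)$.

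\begin{theorem}[{\cite[Theorem 1.1 and its proof]{Kel18}}]\label{T-Keller}
For smooth $R$, the dg algebra $\Pi_n(R)$ is smooth, and $B\lambda\in HH_n(\Pi_n(R))$ defines an isomorphism $\Pi_n(R)^![n]\cong\Pi_n(R)$.
\end{theorem}

\section{Hochschild extensions}

Here we replace Hochschild extensions by dg models, compute their dual bimodules, and decide when they are symmetric or right Calabi-Yau.

\subsection{Dg models}

\noindent{\bf Extensions by derivations.}
Let $M$ be a dg $A$-bimodule, and $\delta:A\to M$ a derivation of degree $1$ with $d\delta+\delta d=0$. Then $\delta$ is a Hochschild $2$-cocycle. The {\it Hochschild extension} $\T(A,M,\delta)$ is the graded trivial extension $A\ltimes M$ with differential $a+m\mapsto da+\delta a+dm$. Its {\it class} is $[\delta]\in HH^2(A,M)$. For $M=A^\vee[-n]$ we write $\T_n(A,\delta)$.

Up to quasi-isomorphism this covers the $A_\infty$-algebras of \cite{HLW}. Those are obtained by adding to the operations of $A\ltimes M$ a $2$-cocycle $\alpha$ without $0$-ary part. Pulling back to a semi-free resolution of $A$ does not change their quasi-isomorphism type. If $A$ is semi-free, then the kernel of $A\ot A\to A$ is a cofibrant bimodule. Hence $\alpha$ differs from a derivation $\delta$ by the coboundary of a cochain $\beta$ without $0$-ary part. The two extensions are then $A_\infty$-isomorphic via $\id\pm\beta$, as in \cite[Theorem 1]{HLW}.

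\bigskip

\noindent{\bf Extensions by arbitrary classes.}
The hypothesis $A_{2-n}=0$ of \cite{HLW} serves to exclude $0$-ary parts. We can allow them by changing the set of objects. A {\it short cocycle} $(\mu,\delta)$ consists of closed elements $\mu_X\in M(X,X)^2$ and a derivation $\delta$ of degree $1$ with $d\delta+\delta d=[\mu,-]$.

\begin{definition}
The dg category $\TT(A,M,\mu,\delta)$ has as objects the pairs $(X,m_X)$ with $m_X\in M(X,X)^1$ and $dm_X=-\mu_X$. Its morphisms and composition are those of $A\ltimes M$. The differential of $a+m:(X,m_X)\to(Y,m_Y)$ is
$$da+\delta'a+dm,\qquad \delta'a=\delta a+m_Ya-(-1)^{|a|}am_X .$$
\end{definition}

We have $d\delta'+\delta'd=0$. So this category, like each of its full subcategories, is a Hochschild extension in the previous sense. Its class is the pullback of the class of $(\mu,\delta)$.

\begin{lemma}\label{L-inv}
Every class $\alpha\in HH^2(A,M)$ is represented by a short cocycle on a semi-free resolution of $A$. Up to quasi-equivalence, $\TT$ depends only on the isomorphism class of the pair $(M,\alpha:A\to M[2])$ in $\D(A^e)$.
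\end{lemma}

\begin{proof}
Pulling back along a resolution which is bijective on objects gives a quasi-equivalence, by the five lemma. So let $A$ be semi-free. Then $0$-ary cochains and derivations form a subcomplex which computes $HH^*(A,M)$. Adding the coboundary of a $0$-ary cochain only relabels the objects. Adding the coboundary of a derivation $\beta$ is undone by the isomorphism $a+m\mapsto a+m\pm\beta a$.

A quasi-isomorphism $M\to M'$ induces a quasi-fully faithful functor. Given an object $(X,m')$ of its target, there is $m\in M(X,X)^1$ with $dm=-\mu_X$ whose image differs from $m'$ by a boundary $dh$. Then $1\pm h$ is a closed isomorphism between the two objects.
\end{proof}

For $M=A^\vee[-n]$ we denote this category by $\TT_n(A,\alpha)$.

\subsection{Dual bimodules of Hochschild extensions}

For an automorphism $\nu$ of a dg algebra $E$, let $E_\nu$ be the diagonal bimodule with its right action twisted by $\nu$.

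\begin{theorem}\label{T-dual}
Let $A$ be locally proper and $\T=\T_n(A,\delta)$, of class $\alpha$. Define $\tau\in M=A^\vee[-n]$, of degree $1$, by $\ev(\tau a)=\ev(\delta a)$. Then

{\rm(1)} $\tau$ is closed and central, and represents $\pm B^\vee\alpha\in HH^1(A,M)$;

{\rm(2)} $\T^\vee[-n]$ is quasi-isomorphic to the bimodule $\T^\tau$, which is $\T$ with the differential $x\mapsto dx-\tau x$;

{\rm(3)} if $\tau=dm$ with $m\in M$, then $\T^\tau\cong\T_\nu$ for $\nu=\id+[m,-]$. Such an $m$ exists whenever $H^{n-1}\T\to H^{n-1}A$ is onto.
\end{theorem}

\begin{proof}
(1) A derivation sends commutators to sums of commutators. Hence $\ev([\tau,a]a')=\ev(\tau[a,a'])=\ev\delta[a,a']=0$, and $\tau$ is central. It is closed because $\ev(d\tau\cdot a)=\ev(\delta da)=-\ev(d\delta a)=0$. The form $\ev i_\delta$ is supported on chains of length one. So $\ev i_\delta B$ is supported on chains of length zero, where it is $a\mapsto\pm\ev(\delta a)$.

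(2) By (1) and $\tau^2=0$, $\T^\tau$ is a dg bimodule. The form $t(a+m)=\ev m$ vanishes on commutators. It is closed on $\T^\tau$, since $t(dx-\tau x)=\ev(\delta a)-\ev(\tau a)=0$ for $x=a+m$. So $x\mapsto t(x\,\cdot\,)$ is a morphism $\T^\tau\to\T^\vee[-n]$. It restricts to the identity $M\to A^\vee[-n]$, and it induces the biduality map $A\to M^\vee[-n]$ on the quotients. Both are quasi-isomorphisms.

(3) The unit $g=1+m$ is a cycle of $\T^\tau$, and $\nu$ is conjugation by $g$. It commutes with $d$ because $dg$ is central. The isomorphism $\T_\nu\to\T^\tau$ is $x\mapsto xg$. Finally, the class of $\tau$ in $H^1M=(H^{n-1}A)^\vee$ is the composite of $\ev$ with the connecting map $H^{n-1}A\to H^nM$.
\end{proof}

\subsection{Symmetric and Calabi-Yau extensions}

\noindent{\bf The weight filtration.}
Let $M$ be any dg ideal of square zero in a dg category $\T$, and $A=\T/M$. Following Goodwillie \cite{Goo}, let $F^j\subseteq C(\T)$ be the mixed subcomplex spanned by the chains with at least $j$ entries in $M$. Put $Q=C(\T)/F^2$ and $G=F^1/F^2$. We have an exact sequence of mixed complexes
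\begin{equation}\label{E-ses}
0\to G\to Q\to C(A)\to0,
\end{equation}
whose connecting maps are denoted by $\partial$. The complex $G$ is spanned by the chains with one entry in $M$ and all other entries in $A$. Let $\iota:C(A,M)\to G$ be the inclusion. Define $\rho:G\to C(A,M)$, of degree $1$, by
$$\rho(a_0[m|a_1|\cdots|a_r])=(-1)^{|a_0|}a_0m[a_1|\cdots|a_r],$$
and by zero if the entry from $M$ is in any other place. The next lemma is the weight one case of Goodwillie's analysis.

\begin{lemma}\label{L-G}
The map $(\iota,B\iota):C(A,M)\oplus C(A,M)[1]\to G$ is a quasi-isomorphism, with inverse $(\rho B,\rho)$ on cohomology. The map $I\iota:HH_*(A,M)\to HC_*(G)$ is bijective with inverse $\rho\bB$, and $S=0$ on $HC_*(G)$.
\end{lemma}

\begin{proof}
The formulas give $\rho\iota=0$ and $\rho B\iota=\id$. Rotating chains identifies the cokernel of $\iota$ with $M[1]\ot_{A^e}(P_A\ot_AP_A)$. Under this identification $\rho$ is induced by the augmentation of one factor, which is a homotopy equivalence $P_A\ot_AP_A\to P_A$. So $\iota$ and $\rho$ form a triangle, split by $B\iota$. With $B^2=0$ this proves the first assertion. Hence $G$ is quasi-isomorphic to the free mixed complex on $C(A,M)$, which gives the others.
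\end{proof}

\begin{definition}
An $n$-symmetric or right $n$-Calabi-Yau structure $\phi$ on $\T_n(A,\delta)$ is {\it polarized} if it factors through $H^nQ$ or $HC_{-n}(Q)$ respectively, and the pairing $H^*M\ot H^*A\to k$, $(m,a)\mapsto\phi(ma)$, is perfect.
\end{definition}

\begin{theorem}\label{T-pol}
Let $A$ be locally proper and $\T=\T_n(A,\delta)$, of class $\alpha$. Then

{\rm(1)} $\T$ has a polarized $n$-symmetric structure if and only if {\rm(S)} holds;

{\rm(2)} $\T$ has a polarized right $n$-Calabi-Yau structure if and only if {\rm(C)} holds.

\noindent In particular, $\T$ is $n$-symmetric if $B^\vee\alpha=0$, and right $n$-Calabi-Yau if $\alpha$ is exact.
\end{theorem}

\begin{proof}
We first compute $\partial$. Lift chains along the inclusion of graded algebras $A\subseteq\T$. Then $\partial$ is induced by
$$a_0[a_1|\cdots|a_r]\mapsto\delta a_0[a_1|\cdots|a_r]-\sum_{i=1}^r(-1)^{\epsilon_{i-1}}a_0[\cdots|\delta a_i|\cdots].$$
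Only the term $i=1$ survives under $\rho$, and it gives $-a_0\delta(a_1)[a_2|\cdots|a_r]$. Thus $\rho\partial=\pm i_\alpha$. Since $B\partial=-\partial B$, Lemma \ref{L-G} yields
\begin{equation}\label{E-conn}
\partial=\iota\rho B\partial+B\iota\rho\partial=\pm(\iota\, i_\alpha B-B\iota\, i_\alpha)\quad\text{on }HH_*(A).
\end{equation}

(1) By Lemma \ref{L-G} and \eqref{E-c}, the forms $\psi$ on $H^nG$ correspond bijectively to the pairs $(c,c')\in HH^0(A)\times HH^{-1}(A)$, through $\psi\iota=\ev i_c$ and $\psi B\iota=\ev i_{c'}$. The form $\psi$ is induced by a form $\phi$ on $H^nQ$ if and only if $\psi\partial=0$. By \eqref{E-conn}, this says that $B^\vee(c\alpha)=\pm c'\alpha$.

For such a $\phi$, and for $m\in H^*M$ and $a\in H^*A$, we have $\phi(ma)=\ev(ma\bar c)$ and $\phi(am)=\ev(am\bar c)$. Each of these pairings is perfect if and only if $c$ is a unit. It remains to see that $\phi$ is then non-degenerate on $H^*\T$. Represent its restriction by a closed form $t$ on $\T$. As $M^2=0$, the chain map $\T\to\T^\vee[-n]$, $x\mapsto t(x\,\cdot\,)$, restricts to $M\to A^\vee[-n]$ and induces $A\to M^\vee[-n]$. On cohomology these two maps are the pairings above, so the five lemma applies.

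(2) Likewise, the forms on $HC_{-n}(G)$ are the $\psi=\ev i_c\,\rho\bB$ with $c\in HH^0(A)$, and $\psi I\iota=\ev i_c$. On $HC_{1-n}(A)$ we have
$$\psi\partial=\pm\ev i_c\,\rho\,\partial\bB=\pm\ev i_ci_\alpha\bB=\pm(c\alpha)\circ\bB .$$
So $\psi$ is induced by a form on $HC_{-n}(Q)$ if and only if $c\alpha$ is exact. Non-degeneracy is decided as in (1).
\end{proof}

\begin{remark}
The form $\ev\rho$ occurs in the proof of \cite[Theorem 2]{HLW}, and the idea of rescaling by a unit is taken from \cite{Ita,Han}. Condition (S) is analogous to Behrend's notion of an almost closed $1$-form \cite{Beh}. For an ordinary algebra, $HH^{-1}=0$ and $HH_1\to HC_1$ is onto. Hence for $n=0$ both (S) and (C) reduce to the condition of \cite{Han}.
\end{remark}

\subsection{The range of the criteria}

\begin{theorem}\label{T-range}
Let $\ell\ge0$ be an integer.

{\rm(1)} Suppose that $n\le-2\ell$ or $n\ge2$. Let $A$ be locally proper with cohomology in degrees $[-\ell,0]$. Then a Hochschild extension of $A$ by $A^\vee[-n]$ is $n$-symmetric if and only if its class satisfies {\rm(S)}. It is right $n$-Calabi-Yau if and only if its class satisfies {\rm(C)}.

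{\rm(2)} Suppose that $-2\ell<n<2$. Then some finite dimensional local graded algebra $A$, concentrated in degrees $[-\ell,0]$, has a right $n$-Calabi-Yau Hochschild extension by $A^\vee[-n]$ whose class satisfies neither {\rm(S)} nor {\rm(C)}.
\end{theorem}

\begin{proof}
(1) Let $\T=\T_n(A,\delta)$, of class $\alpha$. If $n>2$, then $HH_{2-n}(A)=0$. If $n=2$, then $HH_{2-n}(A)$ is spanned by chains of length zero, on which $\ev i_\delta$ vanishes. In both cases $\alpha=0$, and all four statements hold by Theorem \ref{T-pol}.

Let $n\le-2\ell$. It suffices to show that every structure $\phi$ on $\T$ is polarized. The cohomology of $M=A^\vee[-n]$ lies in degrees $\le n+\ell\le0$. Let $\T'\subseteq\T$ and $M'\subseteq M$ be the canonical truncations in degrees $\le0$ and $\le n+\ell$. Then $M'$ is a square zero dg ideal of $\T'$. The maps $\T'\to\T$, $M'\to M$ and $\T'/M'\to A$ are quasi-isomorphisms. By Lemma \ref{L-G} and the five lemma, so are the induced maps on $G$, $Q$ and $F^2$.

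A chain of $\T'$ with two entries in $M'$ has degree at most $2(n+\ell)-1<n$, since at least one of these entries is suspended. Hence $F^2$ and its cyclic complex have no cohomology in degrees $\ge n$. It follows that
$$HH_{-n}(\T)\cong H^nQ,\qquad HC_{-n}(\T)\cong HC_{-n}(Q).$$
Moreover, the connecting maps $H^iA\to H^{i+1}M$ vanish, because $1-\ell>n+\ell$. So $H^*M$ embeds in $H^*\T$. The non-degeneracy of $\phi$ now shows that $H^iM\to(H^{n-i}A)^\vee$ is injective. Both sides have the same finite dimension, so $\phi$ is polarized.

(2) We take an extension for which the unit $c$ is needed. We then add a hyperbolic summand, which does not change the extension but makes $c$ non-central. This is modelled on Kn\"orrer periodicity \cite{Kno}.

Put $r=2-n\ge1$ and $E=k[x_0,\dots,x_r]/(x_0^2,\dots,x_r^2)$. Differential forms give classes in $HH_*(E)$ by antisymmetrization, and this turns $d$ into $B$ \cite[2.3.3]{Lod}. The class of $dx_0\cdots dx_r$ is nonzero by the K\"unneth formula. Choose $\varphi\in HH_{r+1}(E)^\vee$ with value $1$ on it, and put
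$$\alpha_0(z)=\varphi\big(B((1+x_0)z)\big)\quad(z\in HH_r(E)),\qquad z_0=x_1dx_2\cdots dx_r.$$
Then $(1+x_0)^{-1}\alpha_0=\varphi B$ is exact, and $\alpha_0(Bz_0)=1$. Represent $\alpha_0$ by a cocycle $E^{\ot r}\to E^\vee[-n]$. The extension $\T_n(E,\alpha_0)$ is right $n$-Calabi-Yau by Theorem \ref{T-pol}.

Choose $0\le p,q\le\ell$ with $p+q=1-n$. Let $L$ be the sum of the free bimodule $E\ot E$ in degree $-p$ and its dual in degree $-q$. Evaluation extends to a perfect pairing $\omega$ on $L$, supported in total degree $n-1$, such that
$$\omega(ex,y)=\omega(x,ye),\quad\omega(xe,y)=\omega(x,ey),\quad\omega(y,x)=-(-1)^{|x||y|}\omega(x,y)$$
for $e\in E$. Put $A=E\ltimes L$, and extend $\omega$ by zero when an argument lies in $E$. Define $\delta:A\to A^\vee[-n]$ by $\ev(\delta(x)y)=\omega(x,y)$. The Leibniz rule for $\delta$ reads
$$\omega(xy,z)=\omega(x,yz)+(-1)^{|x|(|y|+|z|)}\omega(y,zx).$$
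For $x,y,z\in E\cup L$, all terms vanish unless exactly one of them lies in $E$. These three cases follow from the properties of $\omega$.

Let $\alpha$ be the sum of $\delta$ and the pullback of $\alpha_0$ along $A\to E$. Then $\T_n(E,\alpha_0)$ is an $A_\infty$-subalgebra of $\T_n(A,\alpha)$. The quotient complex is $\delta:L\to L^\vee[-n]$, which is acyclic because $\omega$ is perfect. So $\T_n(A,\alpha)$ is right $n$-Calabi-Yau.

Suppose that $B^\vee(c\alpha)=c'\alpha$, with $c\in HH^0(A)$ a unit and $c'\in HH^{-1}(A)$. Restricting cocycles to $E$ and projecting their values to $E$ gives a unit $c_0\in E$ and an element $c_0'\in HH^{-1}(E)=0$. Since $\bar c$ is central in $A$ and $L^2=0$, the element $c_0$ commutes with $E\ot E$. Thus $c_0\in k^\times$. The form $\alpha$ vanishes on chains with exactly one entry in $L$ and the others in $E$. Evaluating our equation on $z_0$ therefore gives $c_0\,\alpha_0(Bz_0)=0$, a contradiction. So (S) fails, and so does the stronger condition (C).
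\end{proof}

\subsection{A symmetric extension which is not Calabi-Yau}

We now separate (S) from (C). The source of the example is the failure of the Poincar\'e lemma for polynomials which are not quasi-homogeneous, which goes back to Reiffen \cite{Rei}.

\begin{theorem}\label{T-ex}
Over every field there are a finite dimensional elementary algebra $A$ with centre $k$ and a non-exact class $\alpha\in HH_3(A)^\vee$ with $B^\vee\alpha=0$. The extension $\T_{-1}(A,\alpha)$ is $(-1)$-symmetric but not right $(-1)$-Calabi-Yau.
\end{theorem}

\begin{proof}
Choose $a\in\{2,3\}$ with $a(2a+1)\ne0$ in $k$. Put
$$f=x^ay^a+x^{2a+1}+y^{2a+1},\qquad E=k[x,y]/(x,y)^{2a+2}.$$
Let $J\subseteq E$ be the ideal generated by the partial derivatives $f_x,f_y$, and $D=E/J$. We have $J\subseteq(x,y)^{2a-1}$ and $4a-2\ge2a+2$, so $J^2=0$. Define a linear form $\chi$ on $E$ by
$$\chi(x^ay^a)=-(2a+1),\qquad\chi(x^{2a+1})=\chi(y^{2a+1})=a,$$
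and by zero on the other monomials. The only monomial multiples of $f_x$ and $f_y$ which involve these three monomials are $xf_x$ and $yf_y$, and $\chi$ kills both. Hence $\chi(J)=0$, while $\chi(f)=-1$.

In $HH_1(D)=\Omega^1_D$ we have $\bB f=df=0$. So $f=Sz$ for some $z\in HC_2(D)$. We claim that $\bB z\notin B(HH_2(D))$.

Otherwise, subtracting from $z$ an element of the image of $I$, we may assume that $\bB z=0$. Then $z=Sw$ with $w\in HC_4(D)$. Apply \eqref{E-ses} to the ideal $J\subseteq E$. By Lemma \ref{L-G}, $\partial z=S\partial w=0$, so $z$ lifts to some $z'\in HC_2(Q)$. The element $g=Sz'\in HC_0(Q)=E$ is congruent to $f$ modulo $J$, so $\chi(g)=-1$. On the other hand, $dg=\bB Sz'=0$ in $H^{-1}Q=\Omega^1_E/J\,dJ$. Give $x,y,dx,dy$ weight one. This space is a quotient of $\Omega^1_{k[x,y]}$ by forms whose terms have weight at least $2a+2$. Viewing $g$ as a polynomial of degree at most $2a+1$, we get $dg=0$ in $\Omega^1_{k[x,y]}$. Since $a(2a+1)\ne0$, none of the three monomials occurs in $g$. So $\chi(g)=0$, and this contradiction proves the claim.

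Choose a form on $HH_3(D)$ which vanishes on $B(HH_2(D))$ but not on $\bB z$. Let $\alpha$ be its pullback along the projection
$$A=\begin{pmatrix}D&D\\0&k\end{pmatrix}\longrightarrow D.$$
Then $B^\vee\alpha=0$. The map $HC_*(A)\to HC_*(D)$ is onto, because $A\to D\times k$ splits. So $\alpha$ is not exact. The centre of $A$ is $k$. Hence (S) holds and (C) fails, and Theorem \ref{T-range} applies with $\ell=0$.
\end{proof}

\section{Koszul duality}

In this section $R$ is a smooth dg algebra. We define the Koszul dual of a Hochschild class without using an augmentation.

\subsection{Koszul duals of Hochschild classes}

Let $\A=\pvd R$ be the dg category of cofibrant left dg $R$-modules with finite dimensional total cohomology. We bound cardinalities to make it small. It is locally proper because $R$ is smooth. A dg $R$-bimodule $L$ gives an $\A$-bimodule
$$N_L(X,Y)=\Hom_R(L\ot_RX,Y)=\Hom_{R^e}(L,\Hom_k(X,Y)).$$
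We use this for $L$ cofibrant or $L=R$, where it agrees with its derived version. Note that $N_R=\A$.

Consider the action functor $R\ot\A\to\pvd k$ and the evaluation maps $L\ot N_L(X,Y)\to\Hom_k(X,Y)$. With the shuffle product, they give a pairing
$$\langle-,-\rangle:HH_j(R,L)\ot HH_{-j}(\A,N_L)\to HH_0(\pvd k)=k.$$
By construction, $\langle g_*x,y\rangle=\pm\langle x,(N_g)_*y\rangle$ for every closed bimodule map $g$.

\begin{definition}
The {\it Koszul dual} of $\xi\in HH_j(R)$ is $\xi^\dag=\langle\xi,-\rangle\in HH_{-j}(\A)^\vee$.
\end{definition}

The K\"unneth isomorphism and Morita invariance hold in the derived category of mixed complexes \cite{Kas,Kel99}. So $\xi\mapsto\xi^\dag$ comes from a morphism $C(R)\to C(\A)^\vee$ in that category. In particular, $(B\xi)^\dag=\pm B^\vee\xi^\dag$, and $\xi^\dag$ is exact if $\xi$ is almost exact.

By \eqref{E-adj}, the form $\langle\lambda,-\rangle$ is a morphism $\sigma:N_\Theta\to\A^\vee$ in $\D(\A^e)$. For a closed map $g:\Theta\to L$ we have
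\begin{equation}\label{E-sigma}
\langle g_*\lambda,-\rangle=\pm\,\sigma\circ N_g .
\end{equation}
The next lemma is known; see \cite[Lemma 4.1]{Kel08} and \cite[Theorem 3.1]{BD}. We prove it because we need this particular $\sigma$.

\begin{lemma}\label{L-sigma}
The morphism $\sigma$ is invertible. If $R$ is $n$-Calabi-Yau, then $\pvd R$ is $n$-symmetric. If $R$ is almost exact $n$-Calabi-Yau, then $\pvd R$ is right $n$-Calabi-Yau.
\end{lemma}

\begin{proof}
The map $Y\ot X^\vee\to\Hom_k(X,Y)$ is a quasi-isomorphism. So \eqref{E-Cas} gives
$$H^*N_\Theta(X,Y)\cong HH_{-*}(R,\Hom_k(X,Y))\cong H^*(X^\vee\ot_RY).$$
For $Y=X$, the map $HH_0(R,\End_kX)\to HH_0(\pvd k)=k$ is induced by the evaluation $X^\vee\ot_RX\to k$. Hence $\sigma$ induces the natural pairing of $H^*(X^\vee\ot_RY)$ with $H^*\Hom_R(Y,X)$. It is perfect because $(X^\vee\ot_RY)^\vee=\Hom_R(Y,X^{\vee\vee})$. For the other assertions, apply \eqref{E-sigma} to a quasi-isomorphism $g:\Theta[n]\to R$.
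\end{proof}

\subsection{Balanced modules}

Let $X\in\pvd R$ and $A=\End_R(X)$. We restrict $N_L$, $\sigma$ and $\xi^\dag$ to $A$ without changing the notation. Call $X$ {\it balanced} if $R\to\RHom_A(X,X)$ is a quasi-isomorphism.

\begin{example}\label{X-bal}
Let $A$ be a finite dimensional complete typical dg algebra over $K=k^t$ in the sense of \cite{HLW}, for instance an elementary algebra. Its Koszul dual $R=\Omega(A^\vee)$ is smooth \cite[Theorem 7]{HLW18}. The Koszul complex $X=R\ot_KA^\vee$ carries commuting actions of $R$ and $A$. We replace $R$ by its opposite if needed, so that both are left actions. Over $R$, this complex is a cofibrant resolution of $K$. Over $A$, it is the dual of the bar resolution of $K$. Thus $\End_R(X)\simeq\Hom_R(X,K)=A$ and $\RHom_A(X,X)\simeq\Hom_A(K,X)=R$, and $X$ is balanced.
\end{example}

\begin{lemma}\label{L-bal}
Let $X$ be balanced. Then $\xi\mapsto\xi^\dag$ is a bijection $HH_j(R)\to HH_{-j}(A)^\vee$, under which almost exact classes correspond to exact classes. There is a graded linear bijection $c\mapsto c^\dag$ from $HH^*(R)$ to $HH^*(A)$, under which units correspond to units, such that $(c\xi)^\dag=\pm c^\dag\xi^\dag$.
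\end{lemma}

\begin{proof}
The pairing gives a morphism $HH_*(R,L)\to HH_{-*}(A,N_L)^\vee$ of cohomological functors of $L\in\D(R^e)$. For $L=R^e$ it is the canonical map
$$H^*R\to H^{-*}(X^\vee\ot^L_AX)^\vee=\Ext_A^*(X,X).$$
So it is bijective for every perfect $L$. Taking $L=R$ shows that $C(R)\to C(A)^\vee$ is an isomorphism in the derived category of mixed complexes. This gives the first assertion.

Now take $L=\Theta$. By \eqref{E-sigma}, the map $g\mapsto\sigma N_g\sigma^{-1}$ is an anti-isomorphism between the graded endomorphism rings of $\Theta$ and of $A^\vee$. By duality these rings are $HH^*(R)$ and $HH^*(A)$. Up to sign, they act on morphisms $\Theta\to R$ and $A\to A^\vee$ by composition. The last formula follows from \eqref{E-sigma} and the functoriality of $N$.
\end{proof}

\section{Deformed Calabi-Yau completions}

We now describe the modules and the dual bimodule of $\Pi=\Pi_n(R,\xi)$, for any smooth $R$ and any $\xi\in HH_{n-2}(R)$. The filtration by tensor powers of $\theta$ shows that $\Pi$ is cofibrant over $R$ on either side. We use the exact sequence of a tensor algebra,
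\begin{equation}\label{E-tensor}
0\to\Pi\ot_R\theta\ot_R\Pi\to\Pi\ot_R\Pi\to\Pi\to0,
\end{equation}
whose first map sends $1\ot v\ot1$ to $v\ot1-1\ot v$. It is a sequence of dg bimodules because $\kappa$ takes values in $R$.

\subsection{Koszul duals of deformed Calabi-Yau completions}

\begin{theorem}\label{T-Koszul}
There is a quasi-equivalence
$$\pvd\Pi_n(R,\xi)\simeq\TT_n(\pvd R,\xi^\dag),$$
compatible with restriction to $R$. In particular, for every $X\in\pvd\Pi$, the dg algebra $\End_\Pi(X)$ is quasi-isomorphic to a Hochschild extension of $A=\End_R(X)$ by $A^\vee[-n]$, of class $\xi^\dag$.
\end{theorem}

\begin{proof}
Put $M=N_\theta[-1]$ and $\mu_X=s^{-1}(\kappa\ot\id_X)\in M(X,X)^2$. This family is closed and central, so $(\mu,0)$ is a short cocycle on $\A=\pvd R$. Its class is $\pm N_\kappa$. By Lemma \ref{L-sigma} and \eqref{E-sigma}, $\sigma$ identifies $M$ with $\A^\vee[-n]$ and this class with $\pm\xi^\dag$. Lemma \ref{L-inv} shows that $\TT=\TT(\A,M,\mu,0)$ is a model of $\TT_n(\A,\xi^\dag)$.

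An object of $\TT$ is a pair $(X,s^{-1}\gamma_X)$, where $\gamma_X:\theta\ot_RX\to X$ is $R$-linear of degree $0$ and $d(\gamma_X)=\kappa\ot\id_X$. This is exactly a dg $\Pi$-module structure extending the $R$-module structure of $X$. The morphism complex of $\TT$ from $X$ to $Y$ is the cocone of
\begin{equation}\label{E-cocone}
\Hom_R(X,Y)\to\Hom_R(\theta\ot_RX,Y),\qquad f\mapsto\gamma_Y(\id\ot f)-f\gamma_X .
\end{equation}
The kernel of this map is $\Hom_\Pi(X,Y)$. Cofibrant $\Pi$-modules are cofibrant over $R$, so we obtain a dg functor $\pvd\Pi\to\TT$.

If $X$ is cofibrant over $\Pi$, then \eqref{E-tensor} tensored with $X$ is a split exact sequence of graded $\Pi$-modules. Applying $\Hom_\Pi(-,Y)$ shows that \eqref{E-cocone} is onto. So the functor is quasi-fully faithful.

Given an object $Y$ of $\TT$, choose a cofibrant resolution $X\to Y$ over $\Pi$. It is a homotopy equivalence over $R$. Composition with it is therefore a quasi-isomorphism on $\A(Z,-)$ and on $M(Z,-)$, hence on $\TT(Z,-)$, for all $Z$. Thus $X\cong Y$ in $H^0\TT$.
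\end{proof}

\begin{remark}
For the module $X$ of Example \ref{X-bal}, this is the duality of \cite{HLW} read from the smooth side, now for all classes. A geometric precursor with $\xi=0$ is Segal's description of $\Ext$-algebras on local Calabi-Yau varieties \cite{Seg}. For path algebras and $n=2$, the obstruction $[\mu_X]$ to extending a module appears in Crawley-Boevey's work on deformed preprojective algebras \cite{CB}.
\end{remark}

\subsection{Nakayama automorphisms}

By \eqref{E-Cas}, we have $B\xi=\beta_*\lambda$ in $HH_{n-1}(R)$ for a closed bimodule map $\beta:\theta\to R$ of degree $0$. The {\it translation by $B\xi$} is the dg automorphism $\nu$ of $\Pi$ which fixes $R$ and sends $v\in\theta$ to $v+\beta v$.

\begin{theorem}\label{T-Nak}
Let $R$ be smooth and $\xi\in HH_{n-2}(R)$ arbitrary. Then

{\rm(1)} $\Pi$ is smooth and $\Pi^![n]\cong\Pi_\nu$ in $\D(\Pi^e)$. Thus $\Pi$ is $n$-Calabi-Yau if and only if $\Pi_\nu\cong\Pi$;

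{\rm(2)} if $B(c\xi)\in HH^{-1}(R)\,\xi$ for a unit $c\in HH^0(R)$, then $\Pi$ is $n$-Calabi-Yau;

{\rm(3)} if $c\xi$ is almost exact for a unit $c\in HH^0(R)$, then $\Pi$ is almost exact $n$-Calabi-Yau.
\end{theorem}

\begin{proof}
(1) {\it A twisted cycle.} Represent the Casimir class by a cycle $\lambda\in C(R,\theta)$, and $\xi$ by the cycle $\kappa_*\lambda$. Choose $\eta\in C(R)$ with $\beta_*\lambda=B\xi+b\eta$. In $C(\Pi)$ we have $b\lambda=\xi$, and so $bB\lambda=-B\xi$.

The differential $b_\nu$ of $C(\Pi,\Pi_\nu)$ differs from $b$ only in the first face:
$$(b_\nu-b)(1[x_1|\cdots|x_r])=(\nu x_1-x_1)[x_2|\cdots|x_r].$$
Among the rotations in $B\lambda$, only the one with the entry from $\theta$ in the first place contributes. Hence $(b_\nu-b)B\lambda=\beta_*\lambda$. Since $b_\nu=b$ on $C(R)$, the chain
$$\zeta=B\lambda-\eta$$
satisfies $b_\nu\zeta=-B\xi+\beta_*\lambda-b\eta=0$.

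{\it A small resolution.} Give $R$ weight $0$ and $\theta$ weight $1$. Let $W_j\subseteq T(s\bar\Pi)$ be the span of the words of total weight $j$. Then $P=\Pi\ot(W_0\oplus W_1)\ot\Pi$ is a dg subbimodule of $P_\Pi$. The subbimodule generated by $W_0$ is induced from $P_R$, and the quotient is induced from $P_R\ot_R\theta[1]\ot_RP_R$. Both $R$-bimodules are cofibrant and perfect, hence so is $P$. The augmentations of $P_R$ give a map from $P$ to the cone of the first arrow of \eqref{E-tensor}. It is a quasi-isomorphism on both layers. So $P$ resolves $\Pi$, and $\Pi$ is smooth.

The cycle $\zeta$ lies in $\Pi_\nu\ot_{\Pi^e}P$. It therefore defines a bimodule morphism
$$\hat\zeta:\HH=\Hom_{\Pi^e}(P,\Pi^e)\to\Pi_\nu[-n].$$

{\it Non-degeneracy.} Let $\HH_p\subseteq\HH$ consist of the maps sending $W_j$ into weights $\le j+p$, for $j=0,1$. No differential raises the weight, so these are subcomplexes, and $\HH_{-2}=0$. The two $R$-bimodules above are compact, and $\Pi^e$ is the union of its $R$-subbimodules of bounded weight. Hence $\bigcup_p\HH_p\to\HH$ is a quasi-isomorphism.

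The map $\hat\zeta$ sends $\HH_p$ into weights $\le p+1$. All contributions of $\kappa$, $\beta$ and $\eta$ lower the weight. So the associated graded map is the same as for $\kappa=\beta=\eta=0$. In that case the filtrations come from gradings, and the map is a quasi-isomorphism by Theorem \ref{T-Keller}. The filtrations of $\bigcup_p\HH_p$ and $\Pi$ are exhaustive and bounded below. Hence $\hat\zeta$ is a quasi-isomorphism in general.

(2) A unit $c$ acts by a homotopy equivalence $\theta\to\theta$. The induced morphism $\Pi_n(R,c\xi)\to\Pi_n(R,\xi)$ is a quasi-isomorphism, by the weight filtration. So in (2) and (3) we may assume that $c=1$.

The hypothesis then allows us to take $\beta=\kappa h$, with $h:\theta\to\theta$ closed of degree $-1$. Extend $h$ to $\Pi$ by $h(R)=0$ and $h(xy)=h(x)y+(-1)^{|x|}\nu(x)h(y)$. The maps $dh+hd$ and $\nu-\id$ satisfy the same twisted Leibniz rule. They agree on $R$ and on $\theta$, so they are equal. Thus $(\nu,h,\id)$ defines a dg algebra morphism from $\Pi$ to its path object. Let $\Pi$ act on the path object by constant paths on the left, and through this morphism on the right. The two projections are then bimodule quasi-isomorphisms to $\Pi_\nu$ and to $\Pi$.

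(3) Extend $\xi$ to a $(b+uB)$-cycle $\xi+u\xi_1+u^2\xi_2+\cdots$ in $C(R)[[u]]$. We may take $\beta=0$ and $\eta=\xi_1$. Then $B\lambda-\xi_1-u\xi_2-\cdots$ is a $(b+uB)$-cycle lifting $\zeta$, and $\zeta$ is non-degenerate by (1).
\end{proof}

\begin{remark}
For $c=1$ and $R$ finitely cellular, part (3) is Yeung's theorem \cite[Theorem 3.17]{Yeu}; see also \cite{BCS}. To illustrate (1), take $R=k[x]$, $n=2$ and $\xi=h(x)$. Then $\Pi\simeq k\langle x,y\rangle/(yx-xy-h)$ and $B\xi=h'dx$. We recover the known Nakayama automorphism $y\mapsto y\pm h'$ \cite[Theorem 6.13]{Lop}, the sign depending on the side of the twist.
\end{remark}

\subsection{Calabi-Yau criteria}

Combining the two sides of Koszul duality, we obtain the converses of Theorem \ref{T-Nak}(2) and (3).

\begin{theorem}\label{T-smooth}
Let $R$ be a smooth dg algebra with a balanced module $X$ such that $\Ext^*_R(X,X)$ lies in degrees $[-\ell,0]$. Let $n\le-2\ell$ and $\xi\in HH_{n-2}(R)$. Then

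{\rm(1)} $\Pi_n(R,\xi)$ is $n$-Calabi-Yau if and only if $B(c\xi)\in HH^{-1}(R)\,\xi$ for some unit $c\in HH^0(R)$;

{\rm(2)} $\Pi_n(R,\xi)$ is almost exact $n$-Calabi-Yau if and only if $c\xi$ is almost exact for some unit $c\in HH^0(R)$.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem \ref{T-Nak}. For necessity, put $A=\End_R(X)$. Since $H^2(A^\vee[-n])=0$, the element $\mu_X$ is a boundary, and $X$ extends to a $\Pi$-module. By Theorem \ref{T-Koszul}, its derived endomorphism algebra is a Hochschild extension $\T$ of $A$, of class $\xi^\dag$. Apply Lemma \ref{L-sigma} to $\Pi$ and restrict to this module. We find that $\T$ is $n$-symmetric in case (1) and right $n$-Calabi-Yau in case (2). By Theorem \ref{T-range}, $\xi^\dag$ satisfies (S) or (C) respectively. Lemma \ref{L-bal} translates these into the stated conditions on $\xi$.
\end{proof}

\begin{corollary}\label{C-ex}
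Over every field there is a smooth dg algebra which is $(-1)$-Calabi-Yau but not almost exact $(-1)$-Calabi-Yau. In characteristic zero there is such an example in every dimension $n\ge-1$.
\end{corollary}

\begin{proof}
Take $A$ and $\alpha$ from Theorem \ref{T-ex}, and $R$ and $X$ from Example \ref{X-bal}. By Lemma \ref{L-bal}, $HH^0(R)=k$, and $\alpha=\xi^\dag$ for a class $\xi\in HH_{-3}(R)$ which satisfies $B\xi=0$ but is not almost exact. By Theorem \ref{T-smooth}, $\Pi=\Pi_{-1}(R,\xi)$ is as required. Let $\T$ be the derived endomorphism algebra of an extension of $X$ to $\Pi$. It is not right $(-1)$-Calabi-Yau, by Theorem \ref{T-range}.

Now let $k$ have characteristic zero, and let $V$ be an abelian variety of dimension $e=n+1\ge1$. We have $\per V\simeq\pvd\Gamma$ for a smooth and proper $e$-Calabi-Yau dg algebra $\Gamma$. So $\Pi\ot\Gamma$ is $n$-Calabi-Yau. Suppose that it is almost exact. By Lemma \ref{L-sigma}, the full subcategory $\T\ot\per V$ of $\pvd(\Pi\ot\Gamma)$ has a right $n$-Calabi-Yau structure $\phi$.

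Let $w$ span $H^e(V,\mathcal O_V)$. In characteristic zero, every Hochschild class of a smooth proper dg algebra is almost exact \cite{Kal}. So the class of $w$ in $HH_{-e}(\per V)$ has a negative cyclic lift $\tilde w$. The external product gives a form $z\mapsto\phi(z\times\tilde w)$ on $HC_1(\T)$. Its pairing on $H^*\T$ is $\phi(xy\ot w)$. This pairing is perfect, because $\phi$ is non-degenerate on $H^*\T\ot H^*(V,\mathcal O_V)$ and $w$ annihilates $H^{>0}(V,\mathcal O_V)$. Thus $\T$ is right $(-1)$-Calabi-Yau, a contradiction.
\end{proof}

\end{document}
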